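\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{construction}{Construction}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\tr}{tr}

\title{Asymptotically Optimal Repair of MDS Codes:\\ A Proof Without Carries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An MDS code of length $n$ with $r$ parities and subpacketization $l$ has repair bandwidth at least $(n-1)l/r$. For $r=s^m$, Chowdhury and Vardy constructed Reed--Solomon codes with $l=s^{m+n-1}$ that attain this bound asymptotically, with an explicit error term. Their proof follows the carries of a base-$s$ addition through four cases. We prove the same theorem, with the same error term, without examining any digits. Each downloaded symbol is indexed by a sum of three integers, and the bound follows by bracketing that sum in two ways. We also give short proofs of their bandwidth theorems for optimal-update codes and for repair by transfer.
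\end{abstract}

\section{Introduction}

An $(n,k,l)$ MDS code over a finite field $F$ stores $l$ symbols of $F$ on each of $n$ nodes so that any $k$ nodes determine the others. Write $r=n-k$. The \emph{repair bandwidth} is the number of symbols of $F$ that must be downloaded, in the worst case, to rebuild one failed node. The cut-set bound \cite{Dimakis} says that it is no smaller than
\begin{equation}\label{cutset}
\frac{(n-1)\,l}{r}.
\end{equation}
Reed--Solomon codes can attain \eqref{cutset} exactly, but only with a very large subpacketization $l$; see \cite{TYB,FQXF}. Ye and Barg \cite{YBShort} attained it asymptotically, for fixed $r$ and $n\to\infty$, with $l=r^n$. The main theorem of Chowdhury and Vardy \cite[Theorem 6]{CV} lowers this to $l=s^{m+n-1}$ when $r=s^m$.

Their proof, like that of Ye and Barg, counts the downloaded symbols by describing the digit patterns that an addition with carries can produce. For $m>1$, the digits belonging to the failed node may overlap those belonging to a helper. This leads to four ranges of helpers and six auxiliary sets of digit patterns. For that reason, \cite{CV} proves a weaker bound in its body and completes the full theorem in an appendix. The later mixed-radix and rack-aware variant of Wang, Liu, Li, Zhao, and Zhang \cite{WLLZZ} also proceeds by cases on digit patterns. We know of no other proof of the theorem.

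We keep the code and the repair scheme of \cite{CV} and replace the count. The symbols that node $t$ sends to node $i$ are indexed by the integers
\[
x+s^{m+i}y+s^tz,
\]
where each of $x,y,z$ runs through an interval. If $t<i$, we merge the last term with the first. If $t>i$, we merge it with the second. Either way, it remains only to count the terms of one arithmetic progression, and nearby helpers need no separate treatment. Table~\ref{tab} compares the arguments.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\bf Proof & \bf Bound obtained & \bf Ranges of helpers & \bf Carry analysis\\
\hline
Ye--Barg \cite{YBShort} & $m=1$ only & 2 & yes\\
\cite[Theorem 8]{CV} & weaker error term & 3 & yes\\
\cite[Theorem 6]{CV} & full & 4 & yes\\
This paper & full & 2 & no\\
\hline
\end{tabular}
\caption{Proofs of the bandwidth bound for Reed--Solomon codes.}\label{tab}
\end{table}

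That arithmetic progressions have small sumsets is a standard principle of additive combinatorics. Con and Tamo \cite{CT} applied it to a different repair problem, where the progressions consist of elements of a prime field. Here they consist of exponents.

Section~\ref{sec:rs} derives the two facts about linear repair that we need, and Section~\ref{sec:main} proves the main theorem. Sections~\ref{sec:update} and~\ref{sec:transfer} are not used in that proof. They treat the other two bandwidth theorems of \cite{CV}, whose codes adapt those of Ye and Barg \cite{YB} and of Wang, Tamo, and Bruck \cite{WTB}.

\section{Repairing Reed--Solomon Codes}\label{sec:rs}

\subsection{Setting}

Write $[0,N)=\{0,1,\dots,N-1\}$. Let $E$ be an extension of $F$ of degree $l$, and let $A=\{\alpha_0,\dots,\alpha_{n-1}\}$ consist of $n$ distinct elements of $E$. In the code $\RS(n,k,A)$, the message is a polynomial $f\in E[X]$ of degree less than $k$, and node $t$ stores $f(\alpha_t)$. In a \emph{linear repair scheme}, each surviving node sends the values of some $F$-linear maps $E\to F$ at its content, and the lost content is an $F$-linear function of these values.

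\subsection{Linear repair}

We use the trace method of Guruswami and Wootters \cite{GW}. Let $\tr\colon E\to F$ be the field trace; any nonzero $F$-linear map would do. Rescale the content of node $t$ to
\[
c_t=f(\alpha_t)\prod_{j\ne t}(\alpha_t-\alpha_j)^{-1}.
\]

\begin{lemma}\label{lem}
\textup{(a)} For all $\gamma\in E$ and $z\in[0,r)$, we have $\sum_t\tr(\gamma\alpha_t^zc_t)=0$.

\textup{(b)} If $\gamma$ runs through a basis of $E$ over $F$, then the values $\tr(\gamma c)$ determine $c\in E$ linearly.
\end{lemma}

\begin{proof}
By Lagrange interpolation, $\sum_t\alpha_t^zc_t$ is the coefficient of $X^{n-1}$ in $X^zf(X)$. This polynomial has degree at most $n-2$, so the sum vanishes, giving (a). If $c\ne0$, then the elements $\gamma c$ in (b) span $E$, so their traces are not all zero. Thus the linear map $c\mapsto(\tr(\gamma c))_\gamma$ is injective.
\end{proof}

\section{Reed--Solomon Repair Bandwidth Without Carries}\label{sec:main}

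For integers $s\ge2$ and $m\ge1$, put
\[
\sigma=\sum_{v=1}^{m-1}s^v,\qquad \Delta=s^{m-1}+2\sigma-(m-4).
\]
This $\Delta$ is the error term written in \cite{CV} as $3s^{m-1}+2s^{m-2}+\cdots+2s-(m-4)$.

\begin{theorem}[{Chowdhury--Vardy \cite[Theorem 6]{CV}}]\label{thm:main}
Suppose that $n-k=s^m$ and $l=s^{m+n-1}$. Let $\beta$ be any element of degree $l$ over a finite field $F$, let $E=F(\beta)$, and let $A=\{\beta^{s^t}:t\in[0,n)\}$. Then $\RS(n,k,A)$ has a linear repair scheme over $F$ with bandwidth at most
\begin{equation}\label{bound}
\left(\frac{n-1+\Delta}{s^m}\right)l.
\end{equation}
For fixed $n-k$, the ratio of \eqref{bound} to \eqref{cutset} therefore tends to $1$ as $n\to\infty$.
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
The powers $\beta^u$ with $u\in[0,l)$ form a basis of $E$ over $F$. In particular, the points $\alpha_t=\beta^{s^t}$ are distinct. Suppose that node $i$ fails. Put $d=n-1-i$ and
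\[
U_t=\bigl\{x+s^{m+i}y+s^tz \;:\; x\in[0,s^i),\ y\in[0,s^d),\ z\in[0,s^m)\bigr\}.
\]
Each node $t\ne i$ sends $\tr(\beta^uc_t)$ for all $u\in U_t$. By Lemma~\ref{lem}(a),
\begin{equation}\label{repair}
\tr\bigl(\beta^{a+s^iz}c_i\bigr)=-\sum_{t\ne i}\tr\bigl(\beta^{a+s^tz}c_t\bigr)
\qquad\text{for all $a\ge0$ and $z\in[0,r)$.}
\end{equation}
Taking $a=x+s^{m+i}y$, we learn $\tr(\beta^uc_i)$ for all $u\in U_i$. The elements $x+s^i(z+s^my)$ of $U_i$ fill $[0,l)$, by division with remainder. So Lemma~\ref{lem}(b) recovers $c_i$, and it remains to bound $\sum_{t\ne i}|U_t|$.

\begin{claim}\label{left}
If $1\le w\le i$, then $|U_{i-w}|\le s^{n-1}\bigl(1+(s^m-1)s^{-w}\bigr)$.
\end{claim}

\begin{proof}
Write an element of $U_{i-w}$ as $(x+s^{i-w}z)+s^{m+i}y$. The bracket is a nonnegative integer less than $s^i+(s^m-1)s^{i-w}$. Multiply by the $s^{n-1-i}$ choices of $y$.
\end{proof}

\begin{claim}\label{right}
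If $1\le w\le d$, then $|U_{i+w}|\le s^{n-1}\bigl(\max\{1,s^{m-w}\}+s^{w-d}+s^{m-d}\bigr)$.
\end{claim}

\begin{proof}
Write an element of $U_{i+w}$ as $x+s^i(s^my+s^wz)$. The bracket is a nonnegative multiple of $\min\{s^m,s^w\}$ less than $s^{m+d}+s^{m+w}$. So the number of its values is at most
\[
\frac{s^{m+d}+s^{m+w}}{\min\{s^m,s^w\}}\;\le\; s^d\max\{1,s^{m-w}\}+s^w+s^m.
\]
Multiply by the $s^{n-1-d}$ choices of $x$.
\end{proof}

Now add these bounds, setting aside $s^{n-1}$ for each of the $n-1$ helpers:
\begin{align*}
\frac1{s^{n-1}}\sum_{t\ne i}|U_t|-(n-1)
&\le\sum_{w\ge1}\frac{s^m-1}{s^w}+\sum_{w=1}^{m-1}(s^{m-w}-1)+\sum_{w=1}^{d}s^{w-d}+d\,s^{m-d}\\
&\le(\sigma+1)+(\sigma-m+1)+2+s^{m-1}\;=\;\Delta.
\end{align*}
Here we summed three geometric series and used $d\le s^{d-1}$. Since $s^{n-1}=l/s^m$, this is \eqref{bound}. \qed

\begin{example}
Take $s=m=2$, $n=10$, and $i=2$, so that $x,z\in[0,4)$ and $y\in[0,128)$. The elements of $U_1$ are $(x+2z)+16y$. The bracket is less than $10$, so $|U_1|\le10\cdot128$. The elements of $U_3$ are $x+4(4y+2z)$. The bracket is even and less than $520$, so $|U_3|\le4\cdot260$.
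\end{example}

For $m=1$, the same count gives the sharper constant of Ye and Barg \cite{YBShort}. The bracket in Claim~\ref{right} is then $s(y+s^{w-1}z)$, which takes at most $s^d+(s-1)s^{w-1}$ values. The helpers on each side of $i$ thus contribute a total excess below $s^{n-1}$, and the bandwidth is less than $(n+1)l/r$.

The count never involves $k$, so it also applies when $r\ne s^m$.

\begin{corollary}\label{cor}
Let $l$ and $A$ be as in Theorem~\ref{thm:main}, but let $r=n-k\ge1$ be arbitrary. Then $\RS(n,k,A)$ has repair bandwidth at most $\lceil s^m/r\rceil$ times \eqref{bound}.
\end{corollary}

\begin{proof}
Node $t$ sends $\tr(\beta^uc_t)$ for $u$ in the translates $U_t+jrs^i$ with $0\le j<\lceil s^m/r\rceil$. Given an element $x+s^{m+i}y+s^iz'$ of $U_i$, write $z'=jr+z$ with $z\in[0,r)$. Then $j<\lceil s^m/r\rceil$ and $z<s^m$. Hence, for $a=x+s^{m+i}y+jrs^i$, every term on the right of \eqref{repair} has been sent.
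\end{proof}

The case $s^m\le r$ is \cite[Corollary 7]{CV}, which loses a factor $r/s^m$ against \eqref{cutset}. Taking $s^m>r$ avoids that loss. If $s=2$ and $\sqrt{rn}\le2^m<2\sqrt{rn}$, then $l<2^n\sqrt{rn}$ and $\Delta<3\cdot2^m$, so the ratio to \eqref{cutset} is at most
\[
\Bigl(1+\frac r{2^m}\Bigr)\Bigl(1+\frac{3\cdot2^m}{n-1}\Bigr)=1+O\bigl(\sqrt{r/n}\bigr).
\]
This observation concerns the present family of codes; other evaluation sets allow smaller subpacketization \cite{LWJ}.

\section{Optimal-Update Codes}\label{sec:update}

From now on $r=s^m$. In this section and the next, the repair schemes and their Vandermonde steps are those of \cite{CV}, following \cite{YB,WTB}. We only shorten the verification.

Index the $l$ coordinates of a node by the words of length $\log_sl$ over $[0,s)$, and view the content of a node as a function from words to $F$. For a set $W$ of positions, a \emph{$W$-block} is a maximal set of words that agree outside $W$. There are $l/s^{|W|}$ such blocks. Let $W_j=\{j,\dots,j+m-1\}$, and note that
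\begin{equation}\label{window}
|W_i\setminus W_j|=\min\{m,|i-j|\}.
\end{equation}

\begin{construction}[{\cite[Construction 1]{CV}}]\label{con1}
Let $l=s^{m+n-1}$. Choose $rn$ distinct elements $\lambda_{j,v}\in F$, indexed by $1\le j\le n$ and $v\in[0,s)^{W_j}$. For a word $a$, put $\lambda_j(a)=\lambda_{j,v}$ where $v=a|_{W_j}$. The codewords are the tuples $(c_1,\dots,c_n)$ with
\begin{equation}\label{checks}
\sum_{j=1}^n\lambda_j(a)^zc_j(a)=0\qquad\text{for all words $a$ and all $z\in[0,r)$.}
\end{equation}
\end{construction}

For each $a$, the equations \eqref{checks} have a Vandermonde matrix and involve only coordinate $a$. So the code is MDS. It is also optimal-update: changing one information symbol changes just one symbol in each parity node.

\begin{theorem}[{\cite[Theorem 9]{CV}}]
Construction~\ref{con1} has repair bandwidth at most
\[
\Bigl(n-1+2\sum_{w=1}^{m-1}(s^w-1)\Bigr)\frac lr.
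\]
\end{theorem}

\begin{proof}
When node $i$ fails, node $j$ sends the sum of $c_j$ over each $(W_i\setminus W_j)$-block. The function $\lambda_j$ is constant on these blocks, and each $W_i$-block $B$ is a disjoint union of them. We therefore learn $\sum_{a\in B}\lambda_j(a)^zc_j(a)$ for all $j\ne i$ and $z\in[0,r)$, and then for $j=i$ by \eqref{checks}. Since $\lambda_i$ takes distinct values on the $r$ words of $B$, this Vandermonde system determines $c_i$ on $B$.

By \eqref{window}, node $j$ sends $\max\{1,s^{m-|i-j|}\}\,l/r$ symbols. At most two nodes lie at each distance from $i$, which gives the bound.
\end{proof}

\section{Repair-by-Transfer Schemes}\label{sec:transfer}

In repair by transfer, each helper sends some of its stored symbols unchanged.

\begin{construction}[{\cite[Construction 2]{CV}}]\label{con2}
Let $k=rp$, $n=k+r$, and $l=s^{m+p-1}$. Label the systematic nodes by the pairs $(j,v)$ with $1\le j\le p$ and $v\in[0,s)^{W_j}$. For each such node, choose $r$ distinct nonzero eigenvalues $\mu_{v'}\in F$, indexed by $v'\in[0,s)^{W_j}$, and put $\mu(a)=\mu_{v'}$ where $v'=a|_{W_j}$. Its encoding map $M=M_{j,v}$ is defined by
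\[
(Mc)(a)=\mu(a)c(a)\ \text{ if $a|_{W_j}\ne v$},\qquad
\sum_{b\in B}(Mc)(b)=\mu_v\sum_{b\in B}c(b)\ \text{ for each $W_j$-block $B$.}
\]
Node $(j,v)$ stores $c_{j,v}$, and parity node $z\in[0,r)$ stores $\sum_{j,v}M_{j,v}^zc_{j,v}$.
\end{construction}

Thus $M$ acts on each $W_j$-block $B$ separately. At the unique word $a\in B$ with $a|_{W_j}=v$, we have
\begin{equation}\label{power}
(M^zc)(a)=\mu(a)^z\sum_{b\in B}c(b)-\sum_{b\in B\setminus\{a\}}\mu(b)^zc(b).
\end{equation}
As in \cite{CV}, the next theorem concerns systematic nodes. It holds for every choice of eigenvalues, including the choices that make the code MDS.

\begin{theorem}[{\cite[Theorem 15]{CV}}]
Every systematic node in Construction~\ref{con2} can be repaired by transfer with bandwidth at most
\[
\Bigl(n-1+2\sum_{w=1}^{m-1}(r-s^w)\Bigr)\frac lr.
\]
\end{theorem}

\begin{proof}
Suppose that node $(i,u)$ fails, and let $T$ be the set of the $l/r$ words $a$ with $a|_{W_i}=u$. Each parity node sends its symbols on $T$. For every other systematic node $(j,v)$, we need the values of $M_{j,v}^zc_{j,v}$ on $T$. If $u$ and $v$ differ somewhere on $W_i\cap W_j$, as they do when $j=i$, then no $a\in T$ has $a|_{W_j}=v$, so the node's symbols on $T$ suffice. Otherwise the node sends its symbols on all $W_j$-blocks that meet $T$. The words in these blocks agree with $u$ on $W_i\setminus W_j$, so by \eqref{window} they number at most $l/s^{\min\{m,|i-j|\}}$.

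Subtracting from the parities gives $(M_{i,u}^zc_{i,u})(a)$ for all $a\in T$ and $z\in[0,r)$. Let $B$ be the $W_i$-block of such a word $a$. Then \eqref{power} is a Vandermonde system that determines the sum of $c_{i,u}$ over $B$ and its values on $B\setminus\{a\}$. Every $W_i$-block meets $T$, so $c_{i,u}$ is recovered.

A node $(j,v)$ sends more than $l/r$ symbols only if $w=|i-j|$ satisfies $1\le w\le m-1$ and $v$ agrees with $u$ on $W_i\cap W_j$. For each $w$ there are at most $2s^w$ such nodes, with total excess at most $2s^w(l/s^w-l/r)=2(r-s^w)\,l/r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CV} A. Chowdhury and A. Vardy, Improved schemes for asymptotically optimal repair of MDS codes, \emph{IEEE Trans. Inform. Theory} 67 (2021), 5051--5068. Statement numbers refer to arXiv:1710.01867.

\bibitem{CT} R. Con and I. Tamo, Nonlinear repair of Reed--Solomon codes, \emph{IEEE Trans. Inform. Theory} 68 (2022), 5165--5177.

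\bibitem{Dimakis} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, Network coding for distributed storage systems, \emph{IEEE Trans. Inform. Theory} 56 (2010), 4539--4551.

\bibitem{FQXF} W. Fang, J. Qiu, S.-T. Xia, and F.-W. Fu, The minimum subpacketization of Reed--Solomon codes with linear repair achieving the cut-set bound, arXiv:2610.37522, 2026.

\bibitem{GW} V. Guruswami and M. Wootters, Repairing Reed--Solomon codes, \emph{IEEE Trans. Inform. Theory} 63 (2017), 5684--5698.

\bibitem{LWJ} W. Li, Z. Wang, and H. Jafarkhani, On the sub-packetization size and the repair bandwidth of Reed--Solomon codes, \emph{IEEE Trans. Inform. Theory} 65 (2019), 5484--5502.

\bibitem{TYB} I. Tamo, M. Ye, and A. Barg, The repair problem for Reed--Solomon codes: Optimal repair of single and multiple erasures with almost optimal node size, \emph{IEEE Trans. Inform. Theory} 65 (2019), 2673--2695.

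\bibitem{WLLZZ} K. Wang, Z. Liu, R. Li, Y. Zhao, and Y. Zhang, Asymptotically optimal repair of Reed--Solomon codes with small sub-packetization under rack-aware model, arXiv:2507.11009, 2025.

\bibitem{WTB} Z. Wang, I. Tamo, and J. Bruck, Explicit minimum storage regenerating codes, \emph{IEEE Trans. Inform. Theory} 62 (2016), 4466--4480.

\bibitem{YBShort} M. Ye and A. Barg, Explicit constructions of MDS array codes and RS codes with optimal repair bandwidth, in \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2016, 1202--1206.

\bibitem{YB} M. Ye and A. Barg, Explicit constructions of high-rate MDS array codes with optimal repair bandwidth, \emph{IEEE Trans. Inform. Theory} 63 (2017), 2001--2014.

\end{thebibliography}
\end{document}
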